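\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\vec#1{\boldsymbol{#1}}
\def\R{\mathbb{R}}\def\N{\mathbb{N}}
\def\bA{\mathbb{A}}\def\bB{\mathbb{B}}\def\bD{\mathbb{D}}\def\bE{\mathbb{E}}
\def\bF{\mathbb{F}}\def\bG{\mathbb{G}}\def\bH{\mathbb{H}}\def\bI{\mathbb{I}}
\def\bL{\mathbb{L}}\def\bM{\mathbb{M}}\def\bO{\mathbb{O}}\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}\def\bS{\mathbb{S}}\def\bT{\mathbb{T}}\def\bW{\mathbb{W}}
\def\bZ{\mathbb{Z}}
\def\bu{\vec{u}}\def\bv{\vec{v}}\def\bw{\vec{w}}\def\bz{\vec{z}}
\def\bh{\vec{h}}\def\bc{\vec{c}}\def\bn{\vec{n}}\def\bl{\vec{\ell}}
\def\cG{\mathcal{G}}\def\cR{\mathcal{R}}\def\cM{\mathcal{M}}\def\cV{\mathcal{V}}
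\def\Wr{W^{1,r}_{\vec{0},\diver}}
\def\Ln{L^2_{\bn,\diver}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Diver}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{On flows of viscoelastic fluids of Giesekus type\\ with an implicitly constituted solvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bul\'{\i}\v{c}ek, Los and M\'alek proved that the three-dimensional Giesekus model without stress diffusion has global weak solutions. Their argument relies on a Newtonian solvent. We remove this hypothesis. The solvent stress may be given by any maximal monotone graph with $r$-growth, where $r>9/5$ in three dimensions. The graph need not be continuous or strictly monotone. Hence power-law, Bingham and Herschel--Bulkley solvents are covered, and so are solvents that are inviscid below an arbitrarily high shear rate. Solutions exist for all data of finite energy and satisfy the energy inequality. The main new tool is a Lagrangian compactness criterion, in which viscosity has to control large shear rates only. We treat all dimensions, several relaxation mechanisms, and the models between Giesekus and Oldroyd-B. If $r$ is at least the dimension, all these models except Oldroyd-B itself are covered.
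\end{abstract}

\end{frontmatter}

\section{Introduction}

Many materials with a complex micro-structure, such as blood or polymer solutions, combine stress relaxation with a shear-dependent viscosity or a yield stress. Each effect has its own large-data existence theory. The aim of this paper is to treat them together, without adding stress diffusion.

For the Giesekus model \cite{Gi}, Masmoudi \cite{Mas} introduced the compactness argument, building on the corotational theory of \cite{LM}. Complete existence proofs were given in \cite{BLLM} for planar flows, and by Bul\'{\i}\v{c}ek, Los and M\'alek \cite{BLM} in every dimension. Heat conduction was recently added in \cite{BLW}. In these works the solvent stress is linear in the velocity gradient. For inelastic fluids, on the other hand, weak solutions exist for all maximal monotone laws with growth exponent $r>2d/(d+2)$, see \cite{DRW,BGMS,BDS,BMR,BMM}. Shear-dependent viscosity has been combined with rate-type elasticity for models of corotational type \cite{BM} and for models with stress diffusion \cite{KPS}. We know of no such result for the Giesekus model itself.

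\medskip

Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $T\in(0,\infty)$, and put $Q_T:=(0,T)\times\Omega$. For a given $q>1$ we study the system
\begin{align}
\diver\bv&=0,\label{sys1}\\
\partial_t\bv+\diver(\bv\otimes\bv)+\nabla p-\diver(\bS+\bB)&=\vec f,\label{sys2}\\
\partial_t\bB+\Diver(\bB\otimes\bv)-\nabla\bv\bB-\bB(\nabla\bv)^T+\bB^q-\bB^{q-1}&=\bO,\label{sysB}\\
(\bS,\bD)\in\cG,\qquad\bB=\bF\bF^T,\qquad\det\bF&>0\label{sys4}
\end{align}
in $Q_T$, where $2\bD:=\nabla\bv+(\nabla\bv)^T$. It is completed by
\begin{equation}\label{sys5}
\bv=\vec0\ \text{ on }(0,T)\times\partial\Omega,\qquad\bv(0)=\bv_0,\quad\bF(0)=\bF_0\ \text{ in }\Omega.
\end{equation}
The density, the elastic modulus and the relaxation time have been scaled to one. The value $q=2$ gives the Giesekus model and $q=1$ would give the Oldroyd-B model; in the notation of \cite{BLM}, $q=2+\mu$. As in \cite{Mas,BLM}, we solve \eqref{sysB} through the equation
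\begin{equation}\label{sysF}
\partial_t\bF+\Diver(\bF\otimes\bv)-\nabla\bv\bF+\cR(\bF)=\bO,\quad\cR(\bF):=\tfrac12(\bB^{q-1}-\bB^{q-2})\bF.
\end{equation}

The set $\cG\subset\R^{d\times d}_{sym}\times\R^{d\times d}_{sym}$ is a \emph{maximal monotone $r$-graph}, $1<r<\infty$. This means that $\cG$ is maximal monotone, contains $(\bO,\bO)$, and satisfies, with $r':=r/(r-1)$ and some $c_1,c_2>0$,
\begin{equation}\label{coer}
\bS:\bD\ge c_1(|\bS|^{r'}+|\bD|^r)-c_2\qquad\text{for all }(\bS,\bD)\in\cG.
\end{equation}
Examples are the power-law, Bingham and activated Euler responses
\[
\bS=2\nu|\bD|^{r-2}\bD,\qquad 2\nu\bD=\frac{(|\bS|-\sigma_*)_+}{|\bS|}\bS,\qquad\bS=2\nu\frac{(|\bD|-\delta_*)_+}{|\bD|}\bD.
\]
With the last one, the system is the solvent-free Giesekus model wherever $|\bD|\le\delta_*$. Put
\[
\psi(\bF):=\tfrac12(\tr\bB-d-\ln\det\bB),\qquad\xi(\bF):=\tfrac12\tr\big(\bB^{q-2}(\bB-\bI)^2\big).
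\]
The energy inequality reads
\begin{equation}\label{EI}
\int_\Omega\Big(\frac{|\bv(t)|^2}2+\psi(\bF(t))\Big)+\int_0^t\!\!\int_\Omega\big(\bS:\bD+\xi(\bF)\big)
\le\int_\Omega\Big(\frac{|\bv_0|^2}2+\psi(\bF_0)\Big)+\int_0^t\langle\vec f,\bv\rangle.
\end{equation}
We assume that $q>1$ and that one of the following two conditions holds:
\begin{align}
r&>\frac{2d}{d+2}\quad\text{and}\quad q\ge r',\tag{I}\label{I}\\
r&>\frac{3d}{d+2}\quad\text{and}\quad q>\frac{d-1}{d}\,r'.\tag{II}\label{II}
\end{align}
In informal terms, we prove the following.

\begin{thm*}
Assume \eqref{I} or \eqref{II}. For every maximal monotone $r$-graph and all data of finite energy, the problem \eqref{sys1}--\eqref{sys5}, with \eqref{sysB} written as \eqref{sysF}, has a global weak solution that satisfies \eqref{EI}.
\end{thm*}

The precise statement is Theorem~\ref{main}. The results of \cite{BLM} concern the single graph $\bS=2\nu\bD$ and $q\ge2$, which falls under \eqref{I}. For the Giesekus model we obtain every graph with $r>9/5$ if $d=3$, every graph with $r>3/2$ if $d=2$, and every graph with $r\ge2$ in any dimension. If $r\ge d$, as for the Ladyzhenskaya--Smagorinsky law in three dimensions, we obtain the whole range $q>1$. If $d=3$ and $q\ge6$, we obtain the whole range $r>6/5$ of the inelastic theory.

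Condition \eqref{I} makes the stress power $\bB:\bD$ integrable, and \eqref{II} makes the energy flux integrable. We prove nothing when both fail. In particular, we do not reach the Oldroyd-B model, nor the three-dimensional Giesekus model with $r\le9/5$.

\medskip

A new compactness argument is needed for the following reason. In \cite{Mas,BLM}, the equation for the defect $|\bF_k-\bF|^2$ contains the term $\nabla(\bv_k-\bv)(\bF_k-\bF):\bF$. This term is absorbed by the viscous defect $|\bD_k-\bD|^2$, after $\bv_k$ has been split into the solutions of two linear Stokes problems. For a general graph there is no such splitting, and the viscous defect may vanish although $\bD_k$ oscillates. Moreover, $\bB:\bD$ need not be integrable if $q<r'$.

We use instead the decomposition $\bF_k=\nabla X_k\,\bP_k$, where $X_k$ is the flow map. This is the kinematics of natural configurations \cite{RS}. The factor $\nabla X_k$ is a gradient, so it passes to weak limits, while the equation for $\bP_k$ contains no velocity gradient. Viscosity is then needed only to show that few particles are strongly deformed, and \eqref{coer} suffices for that. The resulting criterion, Theorem~\ref{crit}, is our second main result.

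Several ingredients come from other work. The Lipschitz estimates for flows are those of Crippa and De Lellis \cite{CDL}; estimates involving only the symmetric gradient appear in \cite{BS}. Approximate differentiability of flows goes back to \cite{LL,ALM}, and covering arguments along trajectories to Yang \cite{Ya}. The harmonic correction of the velocity is due to Wolf \cite{Wo}. The pressure iteration is familiar from partial regularity theory \cite{CKN}.

The rest of this section contains the notation, the tools and the precise statements. Theorem~\ref{crit} is proved in Section~\ref{S2} and Theorem~\ref{main} in Section~\ref{S3}. Section~\ref{S4} treats several relaxation mechanisms and general relaxation laws.

\subsection{Basic notation}

The spaces $\Ln$ and $\Wr$ are the closures of the solenoidal fields from $\mathcal C_c^\infty(\Omega)$ in $L^2$ and $W^{1,r}$. We write $(\nabla\bw)_{ij}=\partial_jw_i$, $2\bD\bw:=\nabla\bw+(\nabla\bw)^T$ and $\Diver(\bF\otimes\bv):=\sum_j\partial_j(v_j\bF)$. We fix an open ball $O\supset\{x:\dist(x,\Omega)\le2\}$ and put $O_T:=(0,T)\times O$. Functions on $\Omega$ are extended by zero, except that $\bF_0$ is extended by $\bI$. The spatial maximal functions are
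\[
\cM_\delta g(x):=\sup_{0<\varrho\le\delta}\fint_{B_\varrho(x)}|g|,\qquad\cM g:=\sup_{\delta>0}\cM_\delta g.
\]

The functions $\cR$, $\psi$, $\xi$ and $\Phi(\bF):=\cR(\bF):\bF=\frac12\tr(\bB^q-\bB^{q-1})$ are smooth on $GL^+:=\{\det\bF>0\}$, and $\Phi$ is continuous on $\R^{d\times d}$. The sublevel sets of $\psi$ are compact in $GL^+$. By diagonalizing $\bB$ one finds
\begin{equation}\label{struct}
\psi,\xi\ge0,\quad\Phi\ge-C,\quad|\bF|^2\le C(1+\psi),\quad|\bF|^{2q}+|\cR|+|\Phi|\le C(1+\xi).
\end{equation}
If $\bL\in L^1(0,T)$ is traceless, then the solution of
\begin{equation}\label{ode}
\dot\bF=\bL\bF-\cR(\bF),\qquad\bF(0)=\bF_0(y)\in GL^+,
\end{equation}
satisfies
\begin{equation}\label{odeE}
\frac{d}{dt}\psi(\bF)+\xi(\bF)=\bB:\bL=\frac d{dt}\frac{|\bF|^2}2+\Phi(\bF).
\end{equation}
Hence it exists on $[0,T]$, stays in $GL^+$, and obeys
\begin{equation}\label{odeB}
1+\psi(\bF(t))\le(1+\psi(\bF_0(y)))\exp\Big(C\int_0^t|\bL+\bL^T|\Big).
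\end{equation}

We call $\bw\in L^1(0,T;\mathcal C^2(\overline O))$ \emph{regular} if it is solenoidal and vanishes outside a compact subset of $O$. Let $X_{\bw}$ be its flow. We define $\bF[\bw]$ by requiring that $t\mapsto\bF[\bw](t,X_{\bw}(t,y))$ solve \eqref{ode} with $\bL=\nabla\bw(t,X_{\bw}(t,y))$. For any flow $X$, we write $g\circ X$ for the function $g(t,X(t,y))$. Subsequences are never relabeled.

\subsection{Mathematical and convergence tools}

\begin{prop}[Lagrangian flows, \cite{DL}]\label{DL}
Let $\bv\in L^r(0,T;\Wr)$. There is an essentially unique map $X:[0,T]\times O\to O$ such that $X(t,\cdot)$ is measure preserving and essentially bijective for every $t$, and such that $X(\cdot,y)$ is an absolutely continuous solution of $\dot X=\bv(t,X)$, $X(0)=y$, for a.a.\ $y$. If regular fields $\bw_k$ converge to $\bv$ in $L^1(O_T)$, then their flows $X_k$ converge to $X$ in measure on $O_T$.
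\end{prop}

We abbreviate $g^\sharp:=g\circ X$. In the situation of Proposition~\ref{DL},
\begin{equation}\label{transfer}
g_k\to g\quad\Longrightarrow\quad g_k\circ X_k\to g^\sharp,
\end{equation}
both for the strong and for the weak convergence in $L^1(O_T)$. The strong version follows from the density of continuous functions. For the weak one, write a bounded test function as $\zeta\circ X$. Since $\zeta\circ X_k\to\zeta\circ X$ in measure and $g_k\circ X_k$ is equi-integrable, we may replace it by $\zeta\circ X_k$ and change variables.

\begin{prop}[Young measures and truncation, see \cite{FMP,Pe}]\label{YM}
Let $\{z_k\}$ be bounded in $L^1(O_T;\R^n)$. A subsequence generates a family of probability measures $\nu_{t,x}$ with the following properties. For a Carath\'eodory integrand $g$ put $\overline{g(z)}:=\int g\,d\nu_{t,x}$.
\begin{itemize}
\item[(i)] If $g(z_k)$ is equi-integrable, then $g(z_k)\rightharpoonup\overline{g(z)}$ in $L^1$.
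\item[(ii)] If $g$ is bounded below, then $\liminf\int\varphi\,g(z_k)\ge\int\varphi\,\overline{g(z)}$ for all bounded $\varphi\ge0$.
\item[(iii)] There are $m_k\to\infty$ such that $z_k\chi_{\{|z_k|\le m_k\}}$ is equi-integrable.
\end{itemize}
\end{prop}

The next result is proved in \cite[Sect.~2]{BDS}, where the details are written for $d=3$. See \cite{BMM} for its use in a general dimension.

\begin{prop}[Solenoidal Lipschitz truncation]\label{LT}
Let $r>\frac{2d}{d+2}$ and $1<\sigma<\min\{r,r'\}$. Let $\bz_k$ be bounded in $L^\infty(0,T;\Ln)$ and tend to zero weakly in $L^r(0,T;\Wr)$ and strongly in $L^\sigma(Q_T)$. Assume that $\partial_t\bz_k=\diver(\bG_k+\bE_k)$ holds for solenoidal test functions, where $\bG_k\rightharpoonup\bO$ in $L^{r'}(Q_T)$ and $\bE_k\to\bO$ in $L^\sigma(Q_T)$. Let $Q_0\Subset Q_T$ be a cylinder and let $\zeta\in\mathcal C_c^\infty(\frac16Q_0)$ satisfy $\chi_{\frac18Q_0}\le\zeta\le1$. Then, for all large $j$, there are sets $U_{k,j}$ with
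\[
\limsup_{k\to\infty}|U_{k,j}|\le C2^{-j},\qquad\limsup_{k\to\infty}\Big|\int_{Q_0\setminus U_{k,j}}\zeta\,\bG_k:\nabla\bz_k\Big|\le C2^{-j/r}.
\]
\end{prop}

Suppose in addition that $|\bG_k|^{r'}$ is equi-integrable. Then so is $\bG_k:\nabla\bz_k$. Letting $j\to\infty$, we see that each of its weak limit points is orthogonal to all the functions $\zeta$. It therefore has zero integral over every $\frac18Q_0$, and thus
\begin{equation}\label{divcurl}
\bG_k:\nabla\bz_k\rightharpoonup0\quad\text{weakly in }L^1(Q_T).
\end{equation}

\begin{prop}[Two-point estimate]\label{two}
If $\bw\in\mathcal C^1(\R^d;\R^d)$ and $|x-x'|\le\delta/2$, then
\[
|(\bw(x)-\bw(x'))\cdot(x-x')|\le C_d|x-x'|^2\big(\cM_\delta\bD\bw(x)+\cM_\delta\bD\bw(x')\big).
\]
\end{prop}

\begin{proof}
By the Korn--Poincar\'e inequality in $L^1$ \cite{Te}, for each ball $B$ of radius $\varrho$ there is an affine field $\bw_B$ with skew gradient such that $\fint_B|\bw-\bw_B|\le C\varrho\fint_B|\bD\bw|$. Put $\varrho:=|x-x'|$ and $B:=B_{2\varrho}(x)$, and let $z\in\{x,x'\}$. An affine field equals its mean value at the center of a ball. Telescoping over $B\supset B_\varrho(z)\supset B_{\varrho/2}(z)\supset\dots$ therefore gives
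\[
|\bw(z)-\bw_B(z)|\le C\varrho\big(\cM_\delta\bD\bw(x)+\cM_\delta\bD\bw(z)\big).
\]
It remains to note that $(\bw_B(x)-\bw_B(x'))\cdot(x-x')=0$.
\end{proof}

\subsection{Formulation of the main results}

From now on we assume that
\begin{equation}\label{F0}
\bF_0\in L^2(\Omega),\qquad\det\bF_0>0\text{ a.e.},\qquad\ln\det\bF_0\in L^1(\Omega).
\end{equation}

\begin{thm}\label{main}
Let $q>1$ and $r$ satisfy \eqref{I} or \eqref{II}, and let $\cG$ be a maximal monotone $r$-graph. Let $\bv_0\in\Ln$ and $\vec f\in L^{r'}(0,T;(\Wr)^*)$, and let \eqref{F0} hold. Then there is a triple $(\bv,\bS,\bF)$ with
\begin{gather*}
\bv\in\mathcal C_{weak}([0,T];\Ln)\cap L^r(0,T;\Wr),\qquad\bS\in L^{r'}(Q_T),\\
\bF\in\mathcal C_{weak}([0,T];L^2(\Omega))\cap L^{2q}(Q_T),\qquad\nabla\bv\bF,\ \cR(\bF)\in L^1(Q_T),\\
(\bS,\bD)\in\cG\quad\text{and}\quad\det\bF>0\quad\text{a.e. in }Q_T,
\end{gather*}
such that, for all solenoidal $\vec\varphi\in\mathcal C_c^\infty([0,T)\times\Omega)$ and all $\bQ\in\mathcal C_c^\infty([0,T)\times\R^d)$,
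\begin{align}
\int_{Q_T}\big(-\bv\cdot\partial_t\vec\varphi+(\bS+\bF\bF^T-\bv\otimes\bv):\nabla\vec\varphi\big)&=\int_\Omega\bv_0\cdot\vec\varphi(0)+\int_0^T\langle\vec f,\vec\varphi\rangle,\label{wv}\\
\int_{Q_T}\big(-\bF:(\partial_t+\bv\cdot\nabla)\bQ+(\cR(\bF)-\nabla\bv\bF):\bQ\big)&=\int_\Omega\bF_0:\bQ(0).\label{wF}
\end{align}
The inequality \eqref{EI} holds for all $t\in[0,T]$, and
\begin{equation}\label{init}
\lim_{t\to0+}\big(\|\bv(t)-\bv_0\|_2+\|\bF(t)-\bF_0\|_2\big)=0.
\end{equation}
If $q\ge r'$, then moreover $\bF\in\mathcal C([0,T];L^2(\Omega))$, and $\bB:=\bF\bF^T$ solves \eqref{sysB} weakly, with the test functions of \eqref{wF}.
\end{thm}

The second result refers neither to the momentum equation nor to the graph.

\begin{thm}\label{crit}
Let $q>1$ and $1<\sigma<r$. Let regular fields $\bw_k$ converge in $L^1(O_T)$ to $\bv\in L^r(0,T;\Wr)$. Let $\bF_k:=\bF[\bw_k]$ be bounded in $L^{2q}(O_T)$ and generate a Young measure, and put $e:=\frac12\overline{|\bF|^2}$ and $\overline\bB:=\overline{\bF\bF^T}$. Assume that a non-negative $\cV\in L^1(Q_T)$ has the following two properties.
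\begin{itemize}
\item[(a)] There are $K_k,g_k\ge0$ with $|\bD\bw_k|\le K_k+g_k$ such that $K_k\to K$ strongly and $g_k$ is bounded in $L^r((0,T)\times\R^d)$, and $g_k^\sigma\rightharpoonup\Gamma$ with $\Gamma\le C\cV$ in $Q_T$.
\item[(b)] For a.a.\ $y\in\Omega$ we have $e^\sharp(\cdot,y)\in L^\infty(0,T)$ and, for a.a.\ $t$,
\begin{equation}\label{traj}
e^\sharp(t,y)+\int_0^t\big(\cV+\overline{\Phi(\bF)}\big)^\sharp\le\frac{|\bF_0(y)|^2}2+\int_0^t(\overline\bB:\nabla\bv)^\sharp.
\end{equation}
\end{itemize}
Then $\cV=0$ and $\bF_k\to\bF$ strongly in $L^2(Q_T)$, where $\bF^\sharp(\cdot,y)$ solves \eqref{ode} with $\bL=(\nabla\bv)^\sharp(\cdot,y)$ for a.a.\ $y\in\Omega$.
\end{thm}

In our application $\cV$ is the viscous defect $\overline{\bS:\bD}-\bS:\bD$. Assumption (a) allows arbitrary oscillations of $\bD\bw_k$ below the level $K$.

\section{Proof of Theorem~\ref{crit}}\label{S2}

\subsection{Properties of almost every trajectory}

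We discard a null set of labels $y\in\Omega$. For each remaining $y$, the curve $X(\cdot,y)$ is an integral curve, the functions $\bv^\sharp$ and $\bL:=(\nabla\bv)^\sharp$ belong to $L^r(0,T)$, and $X(t,y)$ is a Lebesgue point of $\bv(t)$ and $\nabla\bv(t)$ for a.a.\ $t$. Let $\tilde\bF$ solve \eqref{ode}, and let $\tilde\bA$ solve $\partial_t\tilde\bA=\bL\tilde\bA$, $\tilde\bA(0)=\bI$. For a fixed $y$ put
\[
\bl(t,x):=\bv^\sharp(t,y)+\bL(t,y)(x-X(t,y)),\qquad|g|_{a,\varrho}(t):=\Big(\fint_{B_\varrho(X(t,y))}|g(t,x)|^a\,dx\Big)^{1/a}.
\]
The sets $\Omega_N:=\{y\in\Omega:\int_0^T(\cM\nabla\bv)^\sharp\le N\}$ exhaust $\Omega$ up to a null set, because $r>1$.

\begin{lem}\label{leb}
The maps $X(t,\cdot)$ are bi-Lipschitz on $\Omega_N$, with a constant $\kappa=\kappa(N,d)$. Let $a,s\in[1,\infty)$, $\frac1s>\frac1r-\frac1d$ and $g\in L^a(Q_T)$. Then, for a.a.\ $y\in\Omega$:
\begin{itemize}
\item[(i)] $X([0,T],y)$ is a compact subset of $\Omega$;
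\item[(ii)] $|g-g^\sharp(\cdot,y)|_{a,\varrho}\to0$ in $L^a(0,T)$ as $\varrho\to0$;
\item[(iii)] $\varrho^{-1}|\bv-\bl|_{s,\varrho}\to0$ in $L^r(0,T)$ as $\varrho\to0$;
\item[(iv)] for all $t$, the map $X(t,\cdot)$ has the approximate differential $\tilde\bA(t,y)$ at $y$.
\end{itemize}
\end{lem}

\begin{proof}
At Lebesgue points, $|\bv(x)-\bv(x')|\le C|x-x'|(\cM\nabla\bv(x)+\cM\nabla\bv(x'))$. Gronwall's lemma gives the first claim.

(i) By Hardy's inequality, $|\bv|/\dist(\cdot,\partial\Omega)$ is integrable over $Q_T$, and hence along almost every trajectory. This function bounds the time derivative of $\ln\dist(X,\partial\Omega)$.

(ii) Let $h\in L^1$ and $\lambda>0$. Let $U$ be the set of those $y\in\Omega_N$ for which $\int_0^T|h|_{1,\varrho_y}>\lambda$ with some $\varrho_y\le1$. By Vitali's lemma there are disjoint balls $B_{\kappa\varrho_{y_i}}(y_i)$, $y_i\in U$, whose fivefold enlargements cover $U$. The bi-Lipschitz bound shows that the balls $B_{\varrho_{y_i}}(X(t,y_i))$ are disjoint at each time. Thus $|U|\le(5\kappa)^d\|h\|_1/\lambda$. Now (ii) follows as in the proof of Lebesgue's differentiation theorem, by approximating $g$ with continuous functions.

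(iii) The Sobolev--Poincar\'e inequality and telescoping give
\[
\varrho^{-1}|\bv-\bl|_{s,\varrho}\le C\sum_{j\ge0}2^{-j}|\nabla\bv-\bL|_{r,2^{-j}\varrho},
\]
and we apply (ii) to $\nabla\bv$.

(iv) Let $y$ be a density point of $\Omega_N$ and let $y'\in\Omega_N$. The function $\zeta:=X(\cdot,y')-X(\cdot,y)-\tilde\bA(\cdot,y)(y'-y)$ vanishes at $t=0$ and solves $\dot\zeta=\bL\zeta+(\bv-\bl)(t,X(t,y'))$. Hence, by (iii),
\[
\int_{\Omega_N\cap B_\varrho(y)}\sup_t|\zeta|\,dy'\le C\varrho^d\int_0^T|\bv-\bl|_{1,\kappa\varrho}=o(\varrho^{d+1}).\qedhere
\]
\end{proof}

By (i), $X(t,\cdot)$ maps $\Omega$ onto itself up to null sets.

\subsection{Compactness of \texorpdfstring{$\{\bF_k\}$}{Fk}}

Let $X_k$ be the flow of $\bw_k$. Put $\bA_k:=\nabla X_k$ and $\bF_k':=\bF_k\circ X_k-\tilde\bF$. Fix $N\in\N$ and set
\[
E:=\Big\{y\in\Omega_N:\ \psi(\bF_0(y))\le N,\ \int_0^T(\cM K)^\sharp\le N\Big\}.
\]
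These sets also exhaust $\Omega$. By \eqref{odeB}, $\tilde\bF$ maps $[0,T]\times E$ into a compact subset of $GL^+$. By \eqref{transfer} we have, weakly in $L^1((0,T)\times E)$,
\begin{equation}\label{MH}
\bF_k'\rightharpoonup\bM:=\overline\bF^\sharp-\tilde\bF,\qquad|\bF_k'|^2\rightharpoonup H:=\int|\bQ-\tilde\bF(t,y)|^2\,d\nu_{t,X(t,y)}(\bQ).
\end{equation}
It suffices to show that $H=\cV^\sharp=0$ a.e.\ in $(0,T)\times E$. Indeed, the Young measure is then a Dirac mass a.e.\ in $Q_T$, and the bound in $L^{2q}$ gives the strong convergence.

\medskip\noindent\textbf{Step 1: the relative energy.} Fix $y\in E$. The function $\Phi$ is bounded below, and it is smooth near the compact set $\tilde\bF([0,T],y)$. Therefore
\[
\Phi(\bQ)\ge\Phi(\tilde\bF)+\Phi'(\tilde\bF):(\bQ-\tilde\bF)-C|\bQ-\tilde\bF|^2\qquad\text{for all }\bQ,
\]
and so $\overline{\Phi(\bF)}^\sharp\ge\Phi(\tilde\bF)-C(|\bM|+H)$. Moreover,
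\[
e^\sharp-\tfrac12|\tilde\bF|^2=\tfrac12H+\tilde\bF:\bM,\qquad|\overline\bB^\sharp-\tilde\bF\tilde\bF^T|\le H+C|\bM|.
\]
We subtract from \eqref{traj} the second identity in \eqref{odeE} for $\tilde\bF$, and obtain
\begin{equation}\label{rel}
H(t)+\int_0^t\cV^\sharp\le C|\bM(t)|+C\int_0^t(1+|\bL|)(H+|\bM|).
\end{equation}
The trivial bound $|\bM|\le\sqrt H$ is useless here. Steps 2--4 provide a better one. In these steps the constants may depend on $N$, but not on $k$ or $\delta$.

\medskip\noindent\textbf{Step 2: strongly deformed particles.} Let $\delta\in\{1,\frac12,\frac13,\dots\}$. Let $\chi_k(t,\cdot)$ be the characteristic function of
\[
G_k(t):=\Big\{y\in E:\ \int_0^t(\cM_\delta\bD\bw_k)\circ X_k\le N+2\Big\}.
\]
Along a diagonal subsequence, $1-\chi_k\rightharpoonup^*\mathfrak b_\delta$ in $L^\infty$ and $(\cM_\delta g_k)^\sigma\rightharpoonup\Gamma_\delta$ in $L^{r/\sigma}$, for each $\delta$.

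By the maximal theorem and \eqref{transfer}, the set of those $y\in E$ for which $\int_0^T(\cM K_k)\circ X_k>N+1$ has measure tending to zero. Put $\beta:=(\sigma-1)/2$. For all other $y\in E\setminus G_k(t)$, H\"older's inequality gives
\[
1\le\Big(\int_0^t(\cM_\delta g_k)\circ X_k\Big)^\sigma\le C\int_0^t(t-\tau)^\beta(\cM_\delta g_k)^\sigma\circ X_k\,d\tau.
\]
Consequently,
\begin{equation}\label{bad}
\mathfrak b_\delta(t,y)\le C\int_0^t(t-\tau)^\beta\,\Gamma_\delta^\sharp(\tau,y)\,d\tau\qquad\text{a.e. in }(0,T)\times E.
\end{equation}
For an interval $I$ and a cube $Q$, the maximal theorem in $L^\sigma$ yields $\int_{I\times Q}\Gamma_\delta\le C\int_{I\times(Q+B_\delta)}\Gamma$. Since $\Gamma_\delta$ is monotone in $\delta$, it follows that
\begin{equation}\label{Gam}
\Gamma_\delta\downarrow\Gamma_0\le C\Gamma\le C\cV\qquad\text{a.e. in }Q_T\text{ as }\delta\to0.
\end{equation}

\medskip\noindent\textbf{Step 3: the weak limit of the deformation gradient.} We have $\partial_t\bA_k=(\nabla\bw_k\circ X_k)\bA_k$. Hence $\det\bA_k=1$ and $\partial_t|\bA_k|\le|\bD\bw_k\circ X_k||\bA_k|$. Recall also that $|\bD\bw_k|\le\cM_\delta\bD\bw_k$. Together with \eqref{odeB}, this shows that for $y\in G_k(t)$ and $\tau\le t$,
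\begin{equation}\label{cpt}
\bA_k,\ \tilde\bA,\ \bF_k\circ X_k,\ \tilde\bF\ \text{ at }(\tau,y)\text{ lie in a fixed compact subset of }GL^+.
\end{equation}
Put $\bA_k':=\bA_k-\tilde\bA$, and let $\bW_\delta$ be the weak$^*$ limit of (a subsequence of) $\chi_k\bA_k'$. We claim that
\begin{equation}\label{null}
|\bW_\delta|\le C\mathfrak b_\delta\qquad\text{a.e.}
\end{equation}

Put $\kappa_1:=e^{2C_d(N+2)}$ and let $Q$ be an open cube of diameter less than $\delta/(2\kappa_1)$. Let $y,y'\in G_k(t)\cap Q$. By Proposition~\ref{two} and a continuity argument, the distance of their $X_k$-trajectories stays below $\delta/2$ on $[0,t]$, and it is at most $\kappa_1|y-y'|$. Thus $X_k(t,\cdot)-X(t,\cdot)$ is $(\kappa_1+\kappa)$-Lipschitz on $G_k(t)\cap Q$.

We extend this map to $Q$ with the same Lipschitz constant, and compose it with the projection onto the closed ball $\overline{B_\varepsilon(0)}$. The result $Z$ satisfies $|Z|\le\varepsilon$ and $|\nabla Z|\le C$. By Lemma~\ref{leb}(iv), $\nabla Z=\bA_k'$ a.e.\ in $G_k(t)\cap Q\cap\{|X_k-X|\le\varepsilon\}$. For $\zeta\in\mathcal C_c^\infty((0,T)\times Q)$, an integration by parts now gives, at each time,
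\[
\Big|\int_Q\chi_k\bA_k'\zeta\Big|\le C\varepsilon\int_Q|\nabla\zeta|+C\int_Q\big(1-\chi_k+\chi_{\{|X_k-X|>\varepsilon\}}\big)|\zeta|.
\]
We integrate in time, let $k\to\infty$ and then $\varepsilon\to0$. This gives $|\iint\bW_\delta\zeta|\le C\iint\mathfrak b_\delta|\zeta|$, which proves \eqref{null}.

\medskip\noindent\textbf{Step 4: the estimate for $\bM$.} Write $\cR(\bF)=\bF\,\Theta(\bF)$, where $\Theta$ is smooth on $GL^+$. Put $\bP_k:=\bA_k^{-1}(\bF_k\circ X_k)$, $\tilde\bP:=\tilde\bA^{-1}\tilde\bF$ and $\bP_k':=\bP_k-\tilde\bP$. The velocity gradient drops out of the equations for these tensors:
\[
\partial_t\bP_k=-\bP_k\Theta(\bF_k\circ X_k),\qquad\partial_t\tilde\bP=-\tilde\bP\Theta(\tilde\bF),\qquad\bP_k'(0)=\bO.
\]
Let $y\in G_k(t)$ and $\tau\le t$. From \eqref{cpt}, Gronwall's lemma and $\bA_k=(\bF_k\circ X_k)\bP_k^{-1}$ we get
\begin{equation}\label{PA}
|\bP_k'(\tau)|^2\le C\int_0^\tau|\bF_k'|^2,\qquad|\bA_k'|\le C(|\bF_k'|+|\bP_k'|).
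\end{equation}
By Taylor's formula,
\[
\partial_t\bP_k'=-\bP_k'\Theta(\tilde\bF)-\tilde\bP\,\Theta'(\tilde\bF)[\bF_k']+O\big(|\bF_k'|^2+|\bP_k'|^2\big).
\]
Variation of constants then gives
\[
\Big|\tilde\bA(t)\bP_k'(t)-\int_0^t\mathcal K(t,\tau,y)[\bF_k'(\tau)]\,d\tau\Big|\le C\int_0^t|\bF_k'|^2.
\]
Here the linear maps $\mathcal K(t,\tau,y)$ are built from $\tilde\bA$ and $\tilde\bF$ only. They are thus independent of $k$, and they are defined and uniformly bounded for all $y\in E$.

Now $\bF_k'=\bA_k'\tilde\bP+\tilde\bA\bP_k'+\bA_k'\bP_k'$. We estimate the last product by \eqref{PA} and Young's inequality. For every $\varepsilon>0$ we find, at time $t$,
\begin{equation}\label{key}
\Big|\bF_k'-\chi_k\bA_k'\tilde\bP-\int_0^t\mathcal K[\bF_k']\Big|\le\varepsilon|\bF_k'|^2+C_\varepsilon\int_0^t|\bF_k'|^2+C_\varepsilon(1-\chi_k).
\end{equation}
We derived this for $y\in G_k(t)$. For $y\in E\setminus G_k(t)$ it follows from Young's inequality alone, thanks to the last term.

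The expression inside the modulus in \eqref{key} is linear in $\bF_k'$ and $\chi_k\bA_k'$. So we may take weak limits, using \eqref{MH}, \eqref{null} and \eqref{bad}. We then let $\delta\to0$ with the help of \eqref{Gam}. The result is that, a.e.\ in $(0,T)\times E$,
\begin{equation}\label{Mest}
|\bM(t)|\le\varepsilon H(t)+C_\varepsilon\int_0^t(H+|\bM|)+C_\varepsilon\int_0^t(t-\tau)^\beta\cV^\sharp\,d\tau.
\end{equation}

\medskip\noindent\textbf{Step 5: conclusion.} Fix $y\in E$ such that (b) holds and \eqref{Mest} holds for all rational $\varepsilon>0$. The function $Y(t):=H(t)+|\bM(t)|+\int_0^t\cV^\sharp$ belongs to $L^\infty(0,T)$, because $e^\sharp$ does. We combine \eqref{rel} with \eqref{Mest} for a small $\varepsilon$, and integrate by parts in the last term. This gives
\[
Y(t)\le C\int_0^t\big(1+|\bL(\tau)|+(t-\tau)^{\beta-1}\big)Y(\tau)\,d\tau.
\]
There is $t_1>0$ such that $C$ times the integral of the kernel over $(t-t_1,t)\cap(0,T)$ is at most $\frac12$, for all $t$. Hence $Y$ vanishes on $(0,t_1)$, then on $(0,2t_1)$, and so on. Theorem~\ref{crit} is proved.\qed

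\section{Proof of Theorem~\ref{main}}\label{S3}

We construct approximations in Subsection~\ref{ss1} and verify assumption (a) of Theorem~\ref{crit} in Subsection~\ref{ss2}. Assumption (b) is verified in Subsection~\ref{ss3} if $q\ge r'$, and in Subsection~\ref{ss4} otherwise. Throughout, we write $\langle\vec f,\vec\varphi\rangle=-\int_\Omega\bH:\nabla\vec\varphi$ with $\bH\in L^{r'}(Q_T)$.

\subsection{Approximation and a priori estimates}\label{ss1}

Let $J_k$ be the spatial convolution with a standard radial kernel $\omega_k$ of radius $1/k$. We look for $\bv_k\in\mathcal C([0,T];\Ln)\cap L^r(0,T;\Wr)$ and $\bS_k\in L^{r'}(Q_T)$ such that $\bv_k(0)=\bv_0$, $(\bS_k,\bD\bv_k)\in\cG$ a.e., and
\begin{equation}\label{app}
\langle\partial_t\bv_k,\vec\varphi\rangle+\int_\Omega(\bS_k+\bH+J_k\bZ_k):\nabla\vec\varphi=0\qquad\text{for all }\vec\varphi\in\Wr.
\end{equation}
Here
\[
\bw_k:=J_k\bv_k,\quad\bF_k:=\bF[\bw_k],\quad\bB_k:=\bF_k\bF_k^T,\quad\bZ_k:=\bB_k-\bw_k\otimes\bw_k.
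\]

To solve this problem, take $\hat\bv\in\mathcal Y:=L^{2r'}(0,T;\Ln)$. The field $\bw:=J_k\hat\bv$ is regular, and we form $\bF$, $\bB$, $\bZ$ from it as above. For $x\in\Omega$,
\[
J_k\bB(t,x)=\int_O\omega_k(x-X_{\bw}(t,y))\,(\bB\circ X_{\bw})(t,y)\,dy.
\]
By \eqref{odeB} and dominated convergence, the map $\hat\bv\mapsto J_k\bZ$ is continuous from $\mathcal Y$ to $L^{r'}(Q_T)$ and bounded on bounded sets.

For $\lambda\in[0,1]$, let $\mathcal T_\lambda\hat\bv$ solve \eqref{app} with the given tensor $\lambda J_k\bZ$ in place of $J_k\bZ_k$. This is a parabolic problem with a bounded, coercive, maximal monotone operator. It has a solution, and the velocity is unique; see \cite{Ba}. Monotonicity shows that the velocity depends continuously in $\mathcal C([0,T];L^2)$ on the given tensor. The embedding $\Wr\subset L^2$ is compact. So, by the Aubin--Lions lemma, $\mathcal T$ is a compact homotopy on $\mathcal Y$, and $\mathcal T_0$ is constant.

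For a fixed point $\bv$ of $\mathcal T_\lambda$ we have $\int_\Omega J_k\bZ:\nabla\bv=\int_O\bB:\nabla\bw$. Hence \eqref{odeE} gives
\begin{equation}\label{appE}
\frac d{dt}\Big(\int_\Omega\frac{|\bv|^2}2+\lambda\int_O\psi(\bF)\Big)+\int_\Omega\bS:\bD\bv+\lambda\int_O\xi(\bF)=\langle\vec f,\bv\rangle.
\end{equation}
By \eqref{coer} and Korn's inequality, the fixed points are bounded in $\mathcal Y$ uniformly in $\lambda$. The Leray--Schauder theorem thus provides a solution of \eqref{app}. From \eqref{appE} with $\lambda=1$ and from \eqref{struct} we obtain, uniformly in $k$,
\begin{equation}\label{apriori}
\sup_t\Big(\|\bv_k\|_2^2+\int_O\psi(\bF_k)\Big)+\int_{O_T}\big(|\nabla\bv_k|^r+|\bS_k|^{r'}+|\bF_k|^{2q}+\xi(\bF_k)\big)\le C.
\end{equation}

\subsection{Weak convergence results and the viscous defect}\label{ss2}

By interpolation, $\bv_k$ is bounded in $L^{r(d+2)/d}(Q_T)$, and this exponent exceeds $2$. Hence the tensor in \eqref{app} is bounded in some Lebesgue space with exponent greater than one. By the Aubin--Lions lemma, along a subsequence,
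\begin{equation}\label{conv}
\begin{aligned}
\bv_k&\rightharpoonup\bv&&\text{in }L^r(0,T;\Wr)\text{ and in }\mathcal C_{weak}([0,T];\Ln),\\
\bv_k,\bw_k&\to\bv&&\text{in }L^a(O_T)\text{ for all }a<r(d+2)/d,\\
\bv_k,\bw_k&\to\bv&&\text{in }L^r(0,T;L^s(O))\text{ if }s<\infty,\ \tfrac1s>\tfrac1r-\tfrac1d,\\
(\bS_k,\bB_k)&\rightharpoonup(\bS,\overline\bB)&&\text{in }L^{r'}(Q_T)\times L^q(O_T).
\end{aligned}
\end{equation}
Thus \eqref{wv} holds with $\overline\bB$ in place of $\bF\bF^T$. Let $\nu$ be the Young measure of $(\bS_k,\bD\bv_k,\bF_k)$, and put
\[
\cV:=\overline{\bS:\bD}-\bS:\bD\in L^1(Q_T).
\]
The graph $\cG$ is closed, so the first two components $(\bS',\bD')$ lie in $\cG$ almost surely with respect to $\nu_{t,x}$. At a.e.\ point of $Q_T$ we therefore have, for all $(\bS^*,\bD^*)\in\cG$,
\begin{equation}\label{minty}
\cV+(\bS-\bS^*):(\bD-\bD^*)=\int(\bS'-\bS^*):(\bD'-\bD^*)\,d\nu_{t,x},
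\end{equation}
and the integrand is non-negative.

A coercive maximal monotone relation is surjective. So we may choose $\bD^*=\bD(t,x)$ in \eqref{minty}, which shows that $\cV\ge0$. For this choice \eqref{coer} gives $|\bS^*|^{r'}\le C(1+|\bD|^r)$. By \eqref{coer} and Young's inequality, the integrand is then at least $\frac{c_1}2|\bD'|^r-C(1+|\bD|^r)$. Put $K:=C_0(1+|\bD|)\chi_\Omega$ with a large $C_0\ge1$, and fix $\sigma\in(1,r)$. It follows that
\[
\cV\ge\frac{c_1}4\int_{\{|\bD'|\ge K\}}|\bD'|^r\,d\nu_{t,x}\ge\frac{c_1}4\int(|\bD'|-K)_+^\sigma\,d\nu_{t,x}.
\]
Define $K_k:=J_kK$ and $g_k:=J_k(|\bD\bv_k|-K)_+$. Then $|\bD\bw_k|\le K_k+g_k$. By Jensen's inequality, $g_k^\sigma\le J_k[(|\bD\bv_k|-K)_+^\sigma]$, and the right-hand side converges weakly to the last integral above. Thus assumption (a) holds along a subsequence.

\subsection{The energy inequality along trajectories for \texorpdfstring{$q\ge r'$}{q>=r'}}\label{ss3}

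By Proposition~\ref{YM}(iii) there are $m_k\to\infty$ such that the truncations
\[
\hat\bS_k:=\bS_k\chi_{\{|\bS_k|\le m_k\}},\qquad\hat\bB_k:=\bB_k\chi_{\{|\bF_k|^2\le m_k\}}
\]
have equi-integrable $r'$-th powers. By Jensen's inequality, so does $J_k\hat\bB_k$. The remainders $\bS_k-\hat\bS_k$ and $\bB_k-\hat\bB_k$ tend to zero in $L^a$ for all $a<r'$. We may therefore apply \eqref{divcurl} with $\bz_k:=\bv_k-\bv$ and
\begin{align*}
\bG_k&:=\hat\bS_k+J_k\hat\bB_k-\bS-\overline\bB,\\
\bE_k&:=\bS_k-\hat\bS_k+J_k(\bB_k-\hat\bB_k)+\bv\otimes\bv-J_k(\bw_k\otimes\bw_k).
\end{align*}
This gives $(\hat\bS_k+J_k\hat\bB_k):\nabla\bv_k\rightharpoonup(\bS+\overline\bB):\nabla\bv$ in $L^1(Q_T)$.

The sequence $\hat\bS_k:\nabla\bv_k$ is equi-integrable, and it differs from $\bS_k:\bD\bv_k$ only on sets of vanishing measure. So it converges weakly to $\overline{\bS:\bD}$. For a smooth, compactly supported $\varphi$,
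\begin{equation}\label{comm}
|J_k(\varphi\nabla\bv_k)-\varphi\nabla\bw_k|\le Ck^{-1}J_k|\nabla\bv_k|.
\end{equation}
Hence $J_k\hat\bB_k:\nabla\bv_k-\hat\bB_k:\nabla\bw_k\to0$ in distributions. The equi-integrable sequence $\hat\bB_k:\nabla\bw_k$ thus converges weakly in $L^1(O_T)$, along a subsequence, to a function that equals $\overline\bB:\nabla\bv-\cV$ in $Q_T$.

By \eqref{odeE}, along the trajectories of $\bw_k$ we have, for each $j\in\N$,
\[
\frac12\min\{|\bF_k(t)|^2,m_k\}+\int_0^t\min\{\Phi(\bF_k),j\}\chi_{\{|\bF_k|^2\le m_k\}}\le\frac{|\bF_0|^2}2+\int_0^t\hat\bB_k:\nabla\bw_k.
\]
We let $k\to\infty$ by \eqref{transfer}, then let $j\to\infty$, and obtain \eqref{traj}. Since $\overline\bB:\nabla\bv\in L^1(Q_T)$, this inequality also bounds $e^\sharp(\cdot,y)$ for a.a.\ $y$. Thus (b) holds.

\subsection{The energy inequality along trajectories for \texorpdfstring{$q<r'$}{q<r'}}\label{ss4}

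Now \eqref{II} holds. We first derive a local energy inequality, and then concentrate it on one trajectory. Condition \eqref{II} is exactly what allows us to fix $s<\infty$ with
\[
\frac1r-\frac1d<\frac1s<\min\Big\{\frac1r,\frac1{2r'},\frac{q-1}{r'}\Big\}.
\]
Then $s>\max\{r,2r'\}\ge3$. Put $\theta:=q/r'\in(0,1)$ and $b:=2/(s-2)\in(0,2)$, so that $br'\le r$. On any probability space,
\begin{equation}\label{interp}
\|g\|_{s'}\le\|g\|_1^{1-\theta}\|g\|_q^\theta,\qquad\|g\|_{2s'}^2\le\|g\|_2^{2-b}\|g\|_s^b.
\end{equation}
In particular, $\bB_k$ and $\bw_k\otimes\bw_k$ are bounded in $L^{r'}(0,T;L^{s'}(O))$.

\medskip\noindent\textbf{Step 1: the local energy inequality.} On $\R^d$ put
\begin{gather*}
\bT_k:=(\bS_k+\bH+J_k\bZ_k)\chi_\Omega,\qquad\pi_k:=\Delta^{-1}\diver\diver\bT_k,\\
\bu_k(t):=\bv_0+\int_0^t\diver(\bT_k-\pi_k\bI),\qquad\bh_k:=\bu_k-\bv_k.
\end{gather*}
By the Calder\'on--Zygmund theorem, $\pi_k\rightharpoonup\pi$ in $L^{r'}(0,T;L^{s'})$. The field $\bh_k(t)$ is solenoidal, and by \eqref{app} it annihilates the solenoidal test functions in $\Omega$. Hence it is harmonic in $\Omega$. It is bounded in $L^2+W^{-1,s'}$, uniformly in $t$ and $k$, and it converges in distributions for each $t$. By interior estimates, $\bh_k\to\bh$ in $L^a(0,T;\mathcal C^2_{loc}(\Omega))$ for all $a<\infty$, where $\bh\in L^\infty(0,T;\mathcal C^2_{loc}(\Omega))$. With $\bu:=\bv+\bh$ and $\Sigma:=\bS+\bH+\overline\bB$ we obtain, in $Q_T$,
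\begin{equation}\label{ueq}
\partial_t\bu+\diver(\bu\otimes\bv)=\diver(\Sigma-\pi\bI)+(\nabla\bh)\bv,\qquad\Delta\pi=\diver\diver(\Sigma-\bv\otimes\bv),
\end{equation}
and $\bu(0)=\bv_0$.

Let $0\le\varphi\in\mathcal C_c^\infty([0,T)\times\Omega)$. For a fixed $k$ we have $\bT_k,\pi_k\in L^{r'}$, so the equation for $\bu_k$ can be tested with $\varphi\bu_k$:
\begin{multline*}
\int_{Q_T}\Big(-\frac{|\bu_k|^2}2\partial_t\varphi+(\bT_k-\pi_k\bI):(\bu_k\otimes\nabla\varphi)+\varphi\,\bT_k:(\nabla\bh_k+\nabla\bv_k)\Big)\\
=\int_\Omega\frac{|\bv_0|^2}2\varphi(0).
\end{multline*}
By \eqref{comm} and Young's convolution inequality, $\int\varphi J_k\bZ_k:\nabla\bv_k$ differs from $\int\varphi\,\bZ_k:\nabla\bw_k$ by at most $Ck^{-1+d(1/r-1/s)}$, which tends to zero. By \eqref{odeE},
\begin{multline*}
\int_{Q_T}\varphi\,\bZ_k:\nabla\bw_k=-\int_\Omega\frac{|\bF_0|^2}2\varphi(0)\\
+\int_{Q_T}\Big(\frac{|\bw_k|^2}2\bw_k\cdot\nabla\varphi-\frac{|\bF_k|^2}2(\partial_t\varphi+\bw_k\cdot\nabla\varphi)+\varphi\,\Phi(\bF_k)\Big).
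\end{multline*}
We now let $k\to\infty$. Each flux is the product of a sequence converging weakly in $L^{r'}(L^{s'})$ and a sequence converging strongly in $L^r(L^s_{loc})$. For $\bS_k:\bD\bv_k$ and $\Phi(\bF_k)$ we use Proposition~\ref{YM}(ii). The convective terms combine, since $\frac12|\bv|^2-\bv\cdot\bu=\frac12|\bh|^2-\frac12|\bu|^2$. Put
\[
\dot\varphi:=\partial_t\varphi+\bv\cdot\nabla\varphi,\qquad\mathcal D:=\overline{\bS:\bD}+\overline{\Phi(\bF)}+\bH:\nabla\bv\in L^1(Q_T).
\]
After a cut-off in time we find, for a.a.\ $t$,
\begin{multline}\label{LEI}
\Big[\int_\Omega\Big(\frac{|\bu|^2}2+e\Big)\varphi\Big]_0^t+\int_0^t\!\!\int_\Omega\mathcal D\varphi\le\int_0^t\!\!\int_\Omega\Big(\Big(\frac{|\bu|^2}2+e\Big)\dot\varphi+\pi\bu\cdot\nabla\varphi\\
+\varphi\,\bu\cdot(\nabla\bh)\bv-\Sigma:(\bu\otimes\nabla\varphi+\varphi\nabla\bh)\Big),
\end{multline}
where $e(0):=\frac12|\bF_0|^2$. Since $|\bu|^2+e\in L^\infty(0,T;L^1_{loc})$, the inequality extends to non-negative $\varphi\in W^{1,1}(0,T;\mathcal C^1(\overline\Omega))$ that vanish outside a compact subset of $\Omega$.

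\medskip\noindent\textbf{Step 2: a weight that follows the flow.} Fix an $L^2$-Lebesgue point $y$ of $\bv_0$ and $\bF_0$ at which Lemma~\ref{leb} holds for $\mathcal D\in L^1$, for $\bS,\bH\in L^{r'}$ and for $\overline\bB\in L^q$. From now on the constants may depend on $y$. Choose $\varrho_0\le1$ such that $B_{2\varrho_0}(X(t,y))\subset\Omega$ for all $t$. Choose $0\le\phi\in\mathcal C_c^\infty(\R^d)$ with $\int\phi=1$ and $\phi>0$ on $\bigcup_t\tilde\bA(t)^{-1}\overline{B_1(0)}$. Put
\[
\varphi(t,x):=\varrho^{-d}\phi\big(\tilde\bA(t)^{-1}(x-X(t,y))/\varrho\big).
\]
Then $\int\varphi=1$ and $\varphi\ge c\varrho^{-d}$ on $B_\varrho(X(t,y))$. The support of $\varphi(t)$ lies in $B_R(X(t,y))$, where $R:=\Lambda\varrho$ with a fixed $\Lambda\ge1$. We assume that $R\le\varrho_0$. Moreover,
\[
\varphi+\varrho|\nabla\varphi|\le C\varrho^{-d},\qquad\dot\varphi=(\bv-\bl)\cdot\nabla\varphi,\qquad\int\dot\varphi=0.
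\]

Put $\bc(t):=\int\varphi\bu$. By \eqref{ueq},
\[
\dot\bc=\int\big(\bu\dot\varphi-(\Sigma-\pi\bI)\nabla\varphi+\varphi(\nabla\bh)\bv\big).
\]
Subtracting $[\frac12|\bc|^2]_0^t=\int_0^t\bc\cdot\dot\bc$, we see that \emph{\eqref{LEI} remains true with $\bu$ replaced by $\bu-\bc$}. We use it in this form below.

Let $[g]_{a,\varrho}$ denote $|g-g_\varrho|_{a,\varrho}$, where $g_\varrho$ is the mean of $g$ over $B_\varrho(X(t,y))$. Then $|\bu-\bc|_{a,R}\le C[\bu]_{a,R}$. In the rest of this subsection, $\|\cdot\|_a$ is the norm of $L^a(0,T)$. Lemma~\ref{leb}(iii) gives, for $\varrho\le\varrho_0$,
\begin{equation}\label{vel}
\begin{gathered}
\eta(\varrho):=\varrho^{-1}\big\||\bv-\bl|_{s,\varrho}\big\|_r\le C,\qquad\lim_{\varrho\to0}\eta(\varrho)=0,\\
\big\|[\bu]_{s,\varrho}+[\bv]_{s,\varrho}\big\|_r\le C\varrho,\qquad\big\||\bv|_{s,\varrho}\big\|_r\le C.
\end{gathered}
\end{equation}
We introduce the quantities
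\begin{gather*}
\mathsf a(\varrho):=\big\||\Sigma|_{s',\varrho}+|e|_{s',\varrho}\big\|_{r'},\qquad\mathsf k(\varrho):=\big\|[\bu]^2_{2s',\varrho}+[\bv]^2_{2s',\varrho}\big\|_{r'},\\
\mathsf p(\varrho):=\big\|[\pi]_{s',\varrho}\big\|_{r'},\qquad\mathsf E(\varrho):=1+\sup_{\varrho\le\varrho'\le\varrho_0}\big\|[\bu]^2_{2,\varrho'}+|e|_{1,\varrho'}\big\|_\infty<\infty.
\end{gather*}
Since $\int(\bu-\bc)\cdot\nabla\varphi=0$, we may subtract from $\pi$ its mean. By H\"older's inequality and \eqref{vel}, the four terms on the right-hand side of \eqref{LEI} are bounded, respectively, by
\begin{equation}\label{four}
C(\mathsf k(R)+\mathsf a(R))\eta(R),\qquad C\mathsf p(R),\qquad C\mathsf k(R)^{1/2},\qquad C\mathsf a(R).
\end{equation}

\medskip\noindent\textbf{Step 3: boundedness of $\mathsf E$.} Note that $|\overline\bB|\le\tr\overline\bB=2e$ and $[\bv]_{2,\varrho}\le[\bu]_{2,\varrho}+C$. From \eqref{interp}, \eqref{vel} and Lemma~\ref{leb}(ii) we obtain
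\begin{equation}\label{ak}
\mathsf a(\varrho)\le C\mathsf E(\varrho)^\alpha,\quad\mathsf k(\varrho)\le C\varrho^b\mathsf E(\varrho)^\alpha,\quad\alpha:=\max\{1-\theta,1-\tfrac b2\}<1.
\end{equation}

Because $\diver\bv=0$, we may replace $\bv$ by $\bv-\bv_\varrho$ in the equation for $\pi$. In $B_\varrho(X(t,y))$, the pressure is then the sum of a harmonic function and a singular integral of the restriction of $\Sigma-(\bv-\bv_\varrho)\otimes(\bv-\bv_\varrho)$ to this ball. For $\vartheta\le\frac12$ this gives
\[
[\pi]_{s',\vartheta\varrho}\le C\vartheta[\pi]_{s',\varrho}+C_\vartheta\big(|\Sigma|_{s',\varrho}+[\bv]^2_{2s',\varrho}\big).
\]
For a small fixed $\vartheta$ we conclude that
\begin{equation}\label{piter}
\mathsf p(\vartheta\varrho)\le\tfrac12\mathsf p(\varrho)+C(\mathsf a(\varrho)+\mathsf k(\varrho))\qquad\text{for all }\varrho\le\varrho_0.
\end{equation}
The function $\mathsf p$ is bounded on $[\vartheta\varrho_0,\varrho_0]$, and $\mathsf E$ is non-increasing. Iteration therefore yields $\mathsf p(\varrho)\le C\mathsf E(\varrho)^\alpha$.

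In \eqref{LEI}, the initial term and the term with $\mathcal D$ are bounded by the choice of $y$. Hence \eqref{four} gives $\|[\bu]^2_{2,\varrho}+|e|_{1,\varrho}\|_\infty\le C\mathsf E(\varrho)^\alpha$ for all $\varrho\le\varrho_0/\Lambda$. For larger $\varrho$ the left-hand side is bounded by a constant. Thus $\mathsf E(\varrho)\le C\mathsf E(\varrho)^\alpha$, so $\mathsf E$ is bounded. In particular, $e^\sharp(\cdot,y)$ and $\overline\bB^\sharp(\cdot,y)$ belong to $L^\infty(0,T)$.

\medskip\noindent\textbf{Step 4: the limit $\varrho\to0$.} By \eqref{ak}, $\mathsf a$ is bounded and $\mathsf k(\varrho)\to0$. By \eqref{interp}, Step~3 and Lemma~\ref{leb}(ii),
\[
\tilde{\mathsf a}(\varrho):=\big\||\Sigma-\Sigma^\sharp(\cdot,y)|_{s',\varrho}\big\|_{r'}\to0.
\]
A tensor that is constant in space can be subtracted from $\Sigma$ in the equation for $\pi$. So \eqref{piter} holds with $\tilde{\mathsf a}$ in place of $\mathsf a$, and hence $\mathsf p(\varrho)\to0$. The first three quantities in \eqref{four} thus tend to zero.

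In the fourth term of \eqref{LEI} we replace $\Sigma$ by $\Sigma^\sharp$, with an error of at most $C\tilde{\mathsf a}(R)$. After an integration by parts, this term becomes $\int_0^t\Sigma^\sharp:\int\varphi\nabla\bv$, which tends to $\int_0^t\Sigma^\sharp:\bL$.

On the left-hand side we drop the kinetic energy at time $t$. The initial term tends to $\frac12|\bF_0(y)|^2$. Moreover, $\int e\varphi\to e^\sharp$ and $\int\mathcal D\varphi\to\mathcal D^\sharp$ in $L^1(0,T)$. We arrive at
\[
e^\sharp(t,y)+\int_0^t\mathcal D^\sharp\le\frac{|\bF_0(y)|^2}2+\int_0^t(\Sigma:\nabla\bv)^\sharp\qquad\text{for a.a. }t.
\]
The terms with $\bH$ cancel, and what remains is \eqref{traj}. Thus (b) holds.

\subsection{Identification of the limit}

Theorem~\ref{crit} now gives $\cV=0$ and $\bF_k\to\bF$ in $L^2(Q_T)$, where $\bF^\sharp=\tilde\bF$. Hence $\overline\bB=\bF\bF^T$, which proves \eqref{wv}, and $\det\bF>0$. By \eqref{minty} with $\cV=0$ and the maximality of $\cG$, we have $(\bS,\bD)\in\cG$ a.e.

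The relation $\bF(t,X(t,\cdot))=\tilde\bF(t,\cdot)$ defines $\bF(t)$ for every $t$. Since $X$ and $\tilde\bF$ are continuous in time, $t\mapsto\bF(t)$ is continuous in measure. We pass to the limit in \eqref{appE}, using Fatou's lemma and $\overline{\bS:\bD}=\bS:\bD$. This gives \eqref{EI} for a.a.\ $t$, and then for all $t$ by lower semicontinuity in time. Consequently, $\bF\in\mathcal C_{weak}([0,T];L^2)$ and, by \eqref{struct}, $\cR(\bF)\in L^1(Q_T)$.

Both \eqref{I} and \eqref{II} imply $2q\ge r'$, so $\nabla\bv\bF\in L^1(Q_T)$. We multiply \eqref{ode} by $\bQ^\sharp$, integrate over $Q_T$ and change variables. This gives \eqref{wF}.

By \eqref{EI} and lower semicontinuity, $\|\bv(t)\|_2\to\|\bv_0\|_2$ and $\int\psi(\bF(t))\to\int\psi(\bF_0)$ as $t\to0+$. Thus $\bv(t)\to\bv_0$ in $L^2$ and, by Scheff\'e's lemma, $\psi(\bF(t))\to\psi(\bF_0)$ in $L^1$. Since $|\bF|^2\le C(1+\psi)$, we obtain \eqref{init}.

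Finally, let $q\ge r'$. Then $\nabla\bv\bB\in L^1(Q_T)$, and \eqref{odeE} shows that $\sup_t|\tilde\bF|^2\in L^1(\Omega)$. The functions $|\bF(t)|^2$ are therefore equi-integrable, so $\bF\in\mathcal C([0,T];L^2)$. The weak form of \eqref{sysB} follows from the ordinary differential equation for $\tilde\bF\tilde\bF^T$ in the same way as \eqref{wF}. Theorem~\ref{main} is proved.\qed

\section{Extensions}\label{S4}

The proof uses no monotonicity of $\cR$. It therefore applies to general relaxation laws, and to any finite number of relaxation mechanisms. Let $G_1,\dots,G_n>0$. We replace $\bB$ in \eqref{sys2} by $\sum_iG_i\bB_i$, where $\bB_i=\bF_i\bF_i^T$ and
\begin{equation}\label{multi}
\partial_t\bB_i+\Diver(\bB_i\otimes\bv)-\nabla\bv\bB_i-\bB_i(\nabla\bv)^T+\mathcal N_i(\bB_i)=\bO.
\end{equation}
Here each $\mathcal N_i$ is a $\mathcal C^2$ map from the positive definite matrices to the symmetric ones. Put
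\[
\cR_i(\bF):=\tfrac12\mathcal N_i(\bB)\bF^{-T},\qquad\xi_i(\bF):=\tfrac12\mathcal N_i(\bB):(\bI-\bB^{-1}),
\]
and assume that
\begin{equation}\label{gen}
\xi_i\ge0,\qquad\tr\mathcal N_i\ge-C,\qquad|\bB|^q+|\mathcal N_i|+|\cR_i|\le C(1+\xi_i).
\end{equation}

\begin{thm}\label{ext}
Let $q>1$ and $r$ satisfy \eqref{I} or \eqref{II}. Assume \eqref{gen}, and let each initial tensor $\bF_{i,0}$ satisfy \eqref{F0}. Then Theorem~\ref{main} holds for the system with \eqref{multi}. Each $\bF_i$ satisfies \eqref{wF} with $\cR_i$, and \eqref{EI} holds with the stored energy $\sum_iG_i\psi(\bF_i)$ and the dissipation $\sum_iG_i\xi_i(\bF_i)$.
\end{thm}

\begin{proof}
Collect the unknowns in the $d\times nd$ matrix $\bF:=(\sqrt{G_1}\bF_1|\dots|\sqrt{G_n}\bF_n)$, which ranges over the open set $\mathcal U:=(GL^+)^n$. The elastic stress is $\bF\bF^T$. The matrix $\bF$ solves \eqref{ode} with $\cR(\bF)=\bF\Theta(\bF)$, where $\Theta\in\mathcal C^2(\mathcal U)$ is block diagonal with blocks $\bF_i^{-1}\cR_i(\bF_i)$. Use the stored energy and the dissipation from the statement, and put $\Phi:=\frac12\sum_iG_i\tr\mathcal N_i(\bB_i)$. Then \eqref{struct}--\eqref{odeB} hold.

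Sections~\ref{S2} and~\ref{S3} now apply with $\mathcal U$ in place of $GL^+$, with two changes. First, the second bound in \eqref{PA} is obtained from the first block of the identity $\bF_k\circ X_k=\bA_k\bP_k$. Second, $\Phi$ is defined only on $\mathcal U$. But $\psi(\bF_k)$ is bounded in $L^1$ and the sublevel sets of $\psi$ are compact in $\mathcal U$. Hence the Young measures are carried by $\mathcal U$, and Proposition~\ref{YM}(i),(ii) applies to continuous functions on $\mathcal U$.
\end{proof}

Condition \eqref{gen} holds for $\mathcal N_i=\tau_i^{-1}(\bB^{q_i}-\bB^{q_i-1})$ with $q_i\ge q$. Theorem~\ref{ext} thus covers the two-mode systems of Burgers type from \cite[Sect.~4]{BLM}. The condition holds with $q=2$ for the Giesekus law with any mobility $\alpha\in(0,1]$, and for the linear Phan-Thien--Tanner law with $0<\varepsilon<1/d$:
\[
\mathcal N=(\bB-\bI)+\alpha(\bB-\bI)^2,\qquad\mathcal N=(1+\varepsilon\tr(\bB-\bI))(\bB-\bI).
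\]
For the exponential Phan-Thien--Tanner law $\mathcal N=e^{\varepsilon\tr(\bB-\bI)}(\bB-\bI)$, $\varepsilon>0$, it holds with every $q$. This model therefore has global weak solutions for every maximal monotone $r$-graph with $r>2d/(d+2)$.

\end{document}
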